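# Tight bounds for colored packets with deadlines in every directed metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unit packets with colors and deadlines arrive online, and changing color takes time given by a metric that need not be symmetric. Let $T$ be the length of a shortest tour and $L$ the minimum laxity. Azar and Vardi showed that the optimal competitive ratio is $1-\Theta(\sqrt{T/L})$ for symmetric metrics. For directed metrics on $n$ points they left a gap of $\sqrt{\log n}$, and their lower bound covered only deterministic algorithms.

We close this gap for every directed metric. Our lower bound holds for randomized algorithms with any finite lookahead. We also determine the deterministic leading constant within a factor $\sqrt2$ for every symmetric metric and within a factor $2$ for every directed metric. When deadlines are multiples of a frame length $F$ with $\sqrt L\ll F\ll L$, we determine it exactly.

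## 1. Model and results

### Model

A *directed metric* $G=(V,w)$ has $n\ge2$ vertices, called colors. The distances satisfy the triangle inequality, $w(v,v)=0$, and $w(u,v)$ is a positive integer for $u\ne v$. Let $T$ be the length of a shortest closed walk through all vertices. Then $n\le T$ and $w(u,v)\le T$.

Slot $t$ is the interval $[t,t+1)$. A packet $(r,d,v)$ has color $v$, is revealed at time $r$, and may be served in one of the slots $r,\dots,d-1$. Every packet satisfies $d-r\ge L$. (In [2] slot $d$ is also allowed, which shifts $L$ by one.)

The server starts at a vertex $o$ and serves at most one packet per slot. Between consecutive services of colors $u$ and $v$ there must be at least $w(u,v)$ *empty* slots. The goal is to serve as many packets as possible. Algorithms know $G$ and $L$. Put $\delta=T/L$.

An algorithm has *loss* at most $\varepsilon\ge0$ if, for some constant $b$, every input satisfies
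$$\mathbb E[\mathrm{ALG}]\ge(1-\varepsilon)\,\mathrm{OPT}-b .$$
We consider the infimum of the loss over three classes of algorithms:

- $\varepsilon_{\rm det}$: deterministic algorithms;
- $\varepsilon_{\rm rand}$: randomized algorithms, against an oblivious adversary;
- $\varepsilon_{\rm look}$: randomized algorithms that at time $t$ see all packets released by time $t+\ell$, where $\ell$ is finite and may depend arbitrarily on $G$ and $L$.

Clearly $\varepsilon_{\rm look}\le\varepsilon_{\rm rand}\le\varepsilon_{\rm det}$.

### Previous results

Azar, Feige, Gamzu, Moscibroda and Raghavendra [1] introduced the problem for the uniform metric. They bounded the loss between $\Omega(n/L)$ and $O(\sqrt{n/L})$. Azar and Vardi [2] proved the following.

- For every directed metric, $\varepsilon_{\rm det}\le3\sqrt\delta$.
- For every symmetric metric, $\varepsilon_{\rm rand}=\Omega(\min\{1,\sqrt\delta\})$. For large $L$ their proof gives $\frac1{144}\sqrt{\mathrm{MST}/L}$, which is more than 400 times smaller than the upper bound.
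- For every directed metric, $\varepsilon_{\rm det}=\Omega(\sqrt{\delta/\log n})$ if $\delta<1/\log n$, and $\varepsilon_{\rm det}=\Omega(1/\log n)$ otherwise.

Their later paper [3] treats symmetric metrics and adds results for small laxity. I know of no improvement of the bounds above. Their hard inputs end at time $3L$, so they give no bound against an algorithm that sees that far ahead.

### New results

Let $\alpha$ be the integrality ratio of the standard LP relaxation of asymmetric TSP, stated in Section 2. It is an absolute constant [5].

**Theorem 1.** For every directed metric and every $L\ge1$,
$$\varepsilon_{\rm look}\ \ge\ \frac{\min\{1,\sqrt\delta\}}{54\,\alpha}.$$
Consequently $\varepsilon_{\rm det}$, $\varepsilon_{\rm rand}$ and $\varepsilon_{\rm look}$ are all $\Theta(\min\{1,\sqrt\delta\})$, with absolute constants.

This extends the main theorem of [2] to all directed metrics. The statement about lookahead is new even for the uniform metric.

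Section 4 defines a constant $c=c(G)$ through a reordering-buffer game. Put $c^*=\max\{c(G),c(G^{\rm rev})\}$, where $G^{\rm rev}$ has all arcs reversed. We will show that
$$T/(2\alpha)\le c\le c^*\le\min\{T,2c\}.$$
For symmetric metrics $c^*=c\ge T/3$. For the uniform metric $c=n-1$, and for points on a line $c$ is the diameter.

**Theorem 2.**

(a) For all $G$ and $L$, $\ \varepsilon_{\rm det}\le\sqrt{c^*/L}+O(\delta^{2/3})$. The implied constant is absolute, and one can take $b=0$.

(b) For fixed $G$ and $L\to\infty$, $\ \varepsilon_{\rm det}\ge(1-o(1))\sqrt{c/(2L)}$.

Let $\varepsilon^F_{\rm det}$ be the optimal deterministic loss when every deadline is a multiple of a known integer $F$. Release times remain arbitrary.

**Theorem 3.** Fix any directed metric. If $L\to\infty$, $F/\sqrt L\to\infty$ and $F/L\to0$, then
$$\varepsilon^F_{\rm det}=(1+o(1))\sqrt{\frac{c}{2L}} .$$

Several ingredients come from earlier work. Long-deadline filler packets and a final burst are used in [2]. Batching an earliest-deadline-first schedule is the method of [1, 2]. Lemma 4 is essentially due to Toriello and Uhan [4], and replaces the star embedding of [2]. Reordering buffers were introduced by Räcke, Sohler and Westermann [10].

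Parameters defined within Sections 3, 5 and 6 are local to those sections.

## 2. Cost shares

Let $\mathrm{LP}$ be the minimum cost of a nonnegative circulation that sends at least one unit out of every nonempty proper subset of $V$. We use two known results.

- $T\le\alpha\,\mathrm{LP}$ for an absolute constant $\alpha$, by Svensson, Tarnawski and Végh [5]. Traub and Vygen [6] proved $\alpha\le22$. Recent preprints give $\alpha<15$ [7] and $\alpha<12.27$ [8].
- $T\le\frac32\mathrm{LP}$ for symmetric metrics, by Wolsey [9].

For $S\subseteq V\setminus\{o\}$, let $T(S)$ be the length of a shortest closed walk through $o$ and all of $S$. Define
$$\tau=\min\Big\{\sum_S y_S\,T(S)\ :\ y\ge0,\ \ \sum_{S\ni v}y_S\ge1\text{ for all }v\ne o\Big\}.$$
Reversing all arcs changes neither $T$ nor $\tau$.

**Lemma 4.** We have $\mathrm{LP}\le\tau\le T$. Moreover, there are numbers $\chi_v\ge0$ for $v\neq o$, with sum $\tau$, such that $\chi(S):=\sum_{v\in S}\chi_v\le T(S)$ for every $S$.

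*Proof.* Take $\chi$ to be an optimal dual solution. The single set $S=V\setminus\{o\}$ shows that $\tau\le T$.

Superpose the closed walks of an optimal $y$, with weights $y_S$. This gives a circulation of cost $\tau$. Every cut separates $o$ from some $v$. The walks through $v$ have total weight at least one, and each crosses the cut in both directions. Hence $\mathrm{LP}\le\tau$. ∎

## 3. Proof of Theorem 1

We build two inputs that differ only in one very late burst. On one input the algorithm pays for the short-deadline packets it drops. On the other it pays for the time it spends moving.

Set
$$m=\Big\lceil\tfrac12\sqrt{L/T}\Big\rceil,\qquad K=2mT,\qquad k=K+T .$$
A *round* consists of $m$ pairs of phases, each pair being a root phase followed by a spread phase, and then one closing phase. At the start of each phase we release as many packets as the phase has slots.

- A *root phase* has $k$ slots, and its packets have color $o$.
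- A *spread phase* has $k$ slots, and at least $K\chi_v/\tau$ of its packets have color $v$, for each $v\ne o$. This is possible because $\sum_v\lceil K\chi_v/\tau\rceil\le K+n\le k$.
- The *closing phase* has $4m^2T\ge\max\{L,k\}$ slots, and its packets have color $o$.

All these packets have the end of the round as their deadline, so their laxity is at least $L$. The round has $R=2mk+4m^2T$ slots and $R$ packets.

**Lemma 5.** Consider any schedule, which may also serve packets that do not belong to the round. Let $A$ be the number of the round's packets that it fails to serve, and $B$ its number of empty slots in the round. Then
$$\frac AK+\frac B{m\tau}\ge1 .$$

*Proof.* Assume $A<K$. Exactly $A$ slots of the round are not used for the round's packets. At the end of each phase, the number of the round's packets released so far equals the number of elapsed slots. Hence at most $A$ of them are outstanding. In particular, all but at most $A$ packets of each phase are served within that phase.

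So each root phase and the closing phase contain a service at $o$. Choose one such service in each of these $m+1$ phases.

Let $S_i$ be the set of colors other than $o$ served in the $i$-th spread phase. Then $K(\tau-\chi(S_i))/\tau\le A$. Between the $i$-th and $(i+1)$-st chosen services, the server makes a closed walk through $o$ and $S_i$. Therefore
$$B\ge\sum_{i=1}^m T(S_i)\ge\sum_{i=1}^m\chi(S_i)\ge m\tau(1-A/K).\qquad∎$$

For large $M$ put
$$E=M(R+mk)=M(10m+3)\,mT.$$
Input $I_0$ consists of $M$ consecutive rounds and $Mmk$ *filler* packets $(0,E,o)$. It has exactly $E$ packets. Input $I_1$ is $I_0$ together with $Mmk$ further packets $(MR,E,o)$. These have laxity at least $L$ when $M$ is large. On both inputs $\mathrm{OPT}\le E$.

On $I_0$, an offline server can make one tour in each spread phase, losing $T$ packets each time, and serve the fillers after time $MR$. On $I_1$, it can stay at $o$ and serve fillers during the spread phases, so that it has no empty slot. Thus
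$$\mathrm{OPT}(I_0)\ge E-MmT,\qquad \mathrm{OPT}(I_1)=E .$$

Consider an algorithm with lookahead $\ell$ and loss at most $\varepsilon$. With the same random bits, it acts identically on both inputs during the first $M'=M-\lceil\ell/R\rceil$ rounds. Let $\bar A$ and $\bar B$ be the expected sums of $A$ and $B$ over these rounds.

Its expected throughput is at most $E-\bar A$ on $I_0$ and at most $E-\bar B$ on $I_1$. Hence
$$\bar A\le MmT+\varepsilon E+b,\qquad \bar B\le\varepsilon E+b .$$
By Lemma 5, $\bar A/K+\bar B/(m\tau)\ge M'$. Dividing by $M$ and letting $M\to\infty$ gives
$$1\le\frac12+\varepsilon(10m+3)\Big(\frac12+\frac T\tau\Big)\le\frac12+\varepsilon(10m+3)\frac{3T}{2\tau}.$$
Since $10m+3\le5\sqrt{L/T}+13$ and $\tau\ge T/\alpha$, we obtain
$$\varepsilon\ge\frac{\tau/T}{15\sqrt{L/T}+39}\ge\frac{\min\{1,\sqrt\delta\}}{54\,\alpha}.$$
The matching upper bound follows from [2] or from Theorem 2(a). ∎

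## 4. The buffer constant

For integers $k\ge0$ and $N\geq 1$, the game $\Gamma(k,N)$ is played as follows. A server chooses a starting vertex. Then these two steps are repeated $N$ times.

1. The adversary places a request at a vertex.
2. The server follows a walk, possibly of length zero. This removes all pending requests at the vertices of the walk, including its first vertex. Afterwards at most $k$ requests may be pending.

The server pays the total distance it travels. By the triangle inequality we may restrict each walk to at most $n$ steps. The game is then finite and has perfect information. Let $U_k(N)$ be its value.

**Lemma 6.** The limits $\gamma_k=\lim_N U_k(N)/N$ and $c(G)=\lim_k k\gamma_k$ exist, and
$$\gamma_kN-2T\le U_k(N)\le\gamma_kN\le\frac{c(G)\,N}{k+1}.$$

*Proof.* We have
$$U_k(N)+U_k(N')\le U_k(N+N')\le U_k(N)+U_k(N')+2T .$$
For the first inequality, the adversary plays two optimal strategies in succession. Leftover requests only constrain the server further. For the second, the server makes a tour between the two games and then moves to its preferred starting vertex. Fekete's lemma, applied to $U_k$ and to $U_k+2T$, gives the existence of $\gamma_k$ and the first two inequalities of the lemma.

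Given $k$ and $k'$, put $p=\lfloor k'/(k+1)\rfloor+1$. A server can play $\Gamma(k,N)$ by feeding $p$ copies of each request to a strategy for $\Gamma(k',pN)$ and making all the resulting moves. If an original request is still pending, so are all its copies. Since $p(k+1)>k'$, at most $k$ originals are pending.

Hence $\gamma_k\le p\gamma_{k'}$, and so $\liminf_{k'}k'\gamma_{k'}\ge(k+1)\gamma_k$ for every $k$. It follows that $k\gamma_k$ converges to $\sup_k(k+1)\gamma_k$. This is at most $T$, because the server can make a tour whenever $k+1$ requests are pending. ∎

**Lemma 7.** We have $\tau/2\le c(G)\le\tau$. For the uniform metric $c=n-1$. For points on a line with diameter $D$, $c=D$.

*Proof.* *Upper bound.* The server waits at $o$ until $k+1$ requests are pending. Let $p(S)$ be the number pending in $S$. An optimal $y$ satisfies $\sum y_Sp(S)\ge k+1$ and $\sum y_ST(S)=\tau$. So some $S$ with $p(S)>0$ has $T(S)\le\tau p(S)/(k+1)$. The server visits this $S$ and returns to $o$. Thus $\gamma_k\le\tau/(k+1)$.

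*Lower bound.* At an extra cost of at most $2T$, assume that the server starts and ends at $o$. Put $q_v=\lceil(k+1)\chi_v/\tau\rceil$. Let $S$ be the set of vertices visited since the server was last at $o$. If some $v\notin S\cup\{o\}$ has fewer than $q_v$ pending requests, the adversary requests $v$. Otherwise it requests $o$.

When $o$ is requested, at least $k+1-q(S)$ requests are pending elsewhere. So $S\neq\emptyset$, and after this request at most $q(S)$ requests are pending at $o$.

Consequently, an excursion from $o$ back to $o$ that visits the set $S$ removes at most $q(S)$ requests in $S$ and at most $q(S)$ at $o$. If its length is $W$, then
$$q(S)\le\frac{(k+1)\chi(S)}\tau+|S|\le\Big(\frac{k+1}\tau+1\Big)W .$$
At least $N-k$ requests are removed in total. Hence $\gamma_k\ge\tau/(2(k+1+\tau))$, and $c\ge\tau/2$.

*Uniform metric.* Moving to the fullest vertex whenever $k+1$ requests are pending gives $\gamma_k\le(n-1)/(k+1)$. For $k=n-2$, the adversary can always request an empty vertex other than the server's. Each unit of movement then removes at most one request. So $c\ge(n-1)\gamma_{n-2}\ge n-1$.

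*Line.* Sweeping from one end to the other whenever $k+1$ requests are pending gives $c\le D$. Alternating requests at the two ends gives $c\ge\gamma_0\ge D$. ∎

Lemmas 4 and 7 imply the inequalities for $c$ and $c^*$ stated in Section 1.

## 5. The deterministic lower bound

The following proposition gives the lower bound in Theorem 3. With $F=1$ it gives Theorem 2(b).

**Proposition 8.** If $G$ is fixed and $1\le F=o(L)$, then $\liminf_{L\to\infty}\sqrt L\,\varepsilon^F_{\rm det}\ge\sqrt{c/2}$.

The construction uses several layers of filler packets with decreasing deadlines. This lets the adversary choose a time in hindsight, and charge the algorithm both for its backlog at that time and for its later movement.

*Proof.* Fix $0<c'<c$ and an integer $J$, and let $L\to\infty$. Put
$$u=\lfloor\sqrt{L/J}\rfloor,\quad h=u^2,\quad g=(T+1)u,\quad a=\sqrt{2c'h},\quad k_j=\lfloor a\sqrt j\rfloor,\quad \beta=\lceil L^{3/4}\rceil .$$
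Let $\Lambda$ be the least multiple of $F$ that is at least $Jg+\beta$. Then $\Lambda=o(L)$.

Put $s_j=(j-1)(h+g)$ for $1\le j\le J+1$. Let $D_{J+1}$ be the least multiple of $F$ that is at least $s_{J+1}+L$, and let $D_j=D_{j+1}+\Lambda$. Then $D_1=2L+o(L)$.

**The stages.** For $j=1,\dots,J$, stage $j$ is the interval $[s_j,s_{j+1})$. At its start we release $\Lambda$ *fillers* of color $o$ with deadline $D_j$. In each of its first $h$ slots we release one *stream packet* with deadline $D_{J+1}$.

The colors of the stream packets are chosen by an optimal adversary for $\Gamma(k_j,h)$. It plays against a virtual server that starts at $o$ and moves to the color of each packet the algorithm serves.

The stage *overflows* if, at the end of one of its first $h$ slots, more than $k_j$ released stream packets are unserved. Stream packets of earlier stages are included in this count. After an overflow, the remaining colors of the stage are arbitrary.

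Suppose stage $j$ does not overflow. Every pending virtual request is an unserved packet, so the virtual server plays legally and travels at least $U_{k_j}(h)$. All its moves except possibly the first require empty slots within the stage. For large $L$ we have $\gamma_{k_j}\ge c'/(a\sqrt j)$. By Lemma 6, the number of empty slots in the stage is at least
$$\frac{c'h}{a\sqrt j}-3T=\frac a{2\sqrt j}-3T\ge a(\sqrt{j+1}-\sqrt j)-3T. \tag{1}$$

Let $x_j$ be the number of stream packets from stages before $j$ that are unserved at time $s_j$. The backlog cannot decrease while one packet arrives per slot, and it decreases by at most $g$ in the rest of a stage. So if stage $j$ overflows, then
$$x_{j+1}\ge a\sqrt j-g\ge a\sqrt{j+1}-a-g. \tag{2}$$

**The burst.** From now on let $j-1$ be the last stage that overflows, with $j=1$ if none does. Let $B$ be the algorithm's number of empty slots in $[s_j,s_{J+1})$. By (1) and (2),
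$$x_j+B\ge a(\sqrt J-1)-g-3TJ. \tag{3}$$
At time $s_{J+1}$, release $D_j-s_{J+1}$ packets of color $o$ with deadline $D_j$. Put
$$Q=(j-1)(\Lambda+h)+D_j-s_j .$$

The algorithm serves at most $(j-1)\Lambda$ fillers of stages before $j$. All other packets have deadline at most $D_j$. Of these it serves $(j-1)h-x_j$ before time $s_j$, and at most $D_j-s_j-B$ afterwards. Hence
$$\mathrm{ALG}\le Q-x_j-B. \tag{4}$$

**An offline schedule.**

1. In each stage $i<j$, wait $u$ slots. Then serve its stream in $u$ batches of $u$ consecutive packets, with one tour per batch. Each batch is released before it is started, and the total time is $u+u(u+T)=h+g$.
2. If $j\le J$, serve the fillers of stage $j$ starting at time $s_j$. Then serve all remaining stream packets in consecutive batches of $\beta$, with one tour per batch. Batch $l$ is released by time $s_j+l\beta+Jg\le s_j+\Lambda+(l-1)\beta$, so no waiting is needed. This step ends between $s_{J+1}$ and $s_{J+1}+o(L)$, and has $O(L^{1/4})$ empty slots.
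3. Serve burst packets until time $D_j$.
4. For each $i<j$, serve the fillers of stage $i$ during $[D_{i+1},D_i)$.

This schedule serves $Q-O(L^{1/4})$ packets and ends at $o$.

Repeat the whole construction every $D_1$ slots, which makes the additive constant $b$ negligible. The optimum serves at most $D_1$ packets per repetition. By (3) and (4),
$$\varepsilon^F_{\rm det}\ge\frac{a(\sqrt J-1)-g-O(L^{1/4})}{2L+o(L)} .$$
Therefore
$$\liminf_{L\to\infty}\sqrt L\,\varepsilon^F_{\rm det}\ge\sqrt{\frac{c'}2}-\frac{\sqrt{2c'}+T+1}{2\sqrt J}.$$
Let $J\to\infty$ and $c'\to c$. ∎

## 6. The algorithm

We prove Theorem 2(a), which we call the *general case*. At the same time we treat the *frame case*, in which all deadlines are multiples of $F$, and prove
$$\varepsilon^F_{\rm det}\le\sqrt{\frac c{2L}}+\frac TF+O(\delta^{2/3}). \tag{5}$$
Together with Proposition 8, this proves Theorem 3.

All implied constants in this section are absolute. We may assume that $\delta$ is below a small absolute constant, since otherwise the claims are trivial.

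Let EDF be the earliest-deadline-first schedule that ignores colors, with ties broken by order of arrival. It is classical that EDF is optimal when there are no transition times (see [1]). So it serves $N\ge\mathrm{OPT}$ packets. Our algorithm serves almost all of these packets. It runs behind EDF when deadlines are distant and ahead of EDF when they are close.

### 6.1 Reordering one block

**Lemma 9.** Consider a sequence of at most $\lambda$ packets, an integer $k\ge0$, and any initial position of the server. Let $C\ge\kappa\lambda/(k+1)+2T$.

(a) If $\kappa\ge c(G)$, there is an online rule that reads the packets and issues move and service instructions, with total movement at most $C$. After each step, at most $k$ of the packets read lack a service instruction. When told that the sequence has ended, the rule issues instructions for the rest.

(b) If $\kappa\ge c(G^{\rm rev})$, the packets can be ordered with total movement at most $C$ so that, for each $l$, the $l$-th packet has position at most $l+k$.

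*Proof.* For (a), move to the best starting vertex, play $\Gamma(k,\lambda)$ optimally, and finish with a tour. Lemma 6 bounds the cost.

In the order so produced, the $l$-th packet read has position at least $l-k$. For (b), apply this rule to the reversed sequence in $G^{\rm rev}$, omitting the initial move. Then reverse the output and add an initial move in $G$. ∎

### 6.2 Parameters

Put
$$\eta=\delta^{2/3},\qquad \lambda=\lceil\delta^{1/3}L\rceil,\qquad m=\lfloor L/(2\lambda)\rfloor-3,\qquad H=m\lambda .$$
Thus $L-8\lambda\le2H\le L-6\lambda$. Set $(\kappa,\mu)=(c^*,m)$ in the general case and $(\kappa,\mu)=(c,2m)$ in the frame case. Define
$$a=\sqrt{2\kappa\lambda},\qquad k_i=\lfloor a\sqrt i\rfloor,\qquad C_i=\Big\lceil\frac a{2\sqrt i}\Big\rceil+2T,\qquad Z_i=\lceil a\rceil+\sum_{l=1}^iC_l .$$
Lemma 9 applies with $k=k_i$ and $C=C_i$.

Since $\kappa\le T$, the quantities $a$, $C_1$ and $Tm$ are all $O(\eta L)$. Also $T/\lambda\le\eta$. From $\sqrt{i+1}-1\le\sum_{l\le i}1/(2\sqrt l)\le\sqrt i$ we get
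$$k_i\le Z_{i-1},\qquad Z_i\le a\sqrt i+O(\eta L)\ \ (i\le8m),\qquad Z_{8m}+2C_1\le\lambda. \tag{6}$$
The last inequality holds because its left side is $O(\sqrt\delta\,L)$.

### 6.3 Three kinds of periods

Call slot $t$ *tight* if EDF serves in it a packet with deadline at most $t+2\lambda$.

**Lemma 10.**

(a) If $t$ is tight, then EDF uses every slot from $t-L+2\lambda$ to $t$ for a packet released by time $t-L+2\lambda$.

(b) At time $s$, an online algorithm can determine all tight slots $t\le s+L-2\lambda$, and the EDF schedule up to each of them.

*Proof.* (a) The packet served in slot $t$ is released by time $t-L+2\lambda$, so it is available in all these slots. EDF therefore uses each of them for a packet with deadline at most $t+2\lambda$. Every such packet is released by time $t-L+2\lambda$.

(b) Packets released after time $s$ have deadlines greater than $s+L$. They do not affect how EDF schedules the packets with deadlines at most $s+L$. That part of the schedule determines the tight slots in question. By the proof of (a), it also fills all slots between $s$ and each such tight slot. ∎

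Group the tight slots into *clusters*: two consecutive tight slots lie in the same cluster if they differ by at most $H$. Partition time as follows.

- A cluster with first slot $u$ and last slot $e-1$ defines a *tight period* $[u,e)$.
- It is preceded by the *calm period* $[\max\{e',u-2H\},u)$. Here $e'$ is the end of the previous tight period, or $0$ if there is none.
- The remaining maximal intervals are *open periods*.

A calm period has length between $H$ and $2H$. Its length is exactly $2H$ if it follows an open period. Calm and open periods contain no tight slots.

By Lemma 10, EDF is busy throughout calm and tight periods, and the algorithm always knows which kind of period it is in. All packets that EDF serves in a calm period are released and identified by the start of that period.

To serve an interval *as a chunk* means to make one tour during it and serve all but $T$ of the packets that EDF serves there. If the interval has at most $T$ slots, do nothing. Either way at most $T$ packets are lost.

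### 6.4 Open periods

Cut an open period into blocks of $\lambda$ slots, the last of which may be shorter. A block is *heavy* if it has full length and EDF idles in fewer than $C_1$ of its slots. Group the blocks into *epochs*. An epoch ends after its $4\mu$-th heavy block or at the end of the open period, whichever comes first.

Consider a block that is preceded by $i-1$ heavy blocks in its epoch. Feed its packets, each at the start of its EDF slot, to the rule of Lemma 9(a) with $k=k_i$. End the sequence when the block ends.

The server executes all instructions in the order issued, and waits only when it has none. At the end of an epoch it discards all instructions not yet started. A move in progress finishes within $T$ slots.

The *lag* at the end of a block is the time needed to finish the instructions issued so far. If a block starts with lag $x$ and EDF idles in $z$ of its slots, then the block ends with lag
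$$x'\le\max\{x-z,\ k_i\}+C_i. \tag{7}$$
Indeed, if the server never waits in the block, then $x'\le x-z+C_i$. Otherwise consider the last slot in which it waits. At that point at most $k_i$ of the packets read are unserved. In every later slot of the block the server works and at most one packet is read. So $x'\le k_i+C_i$.

An epoch starts with lag at most $T$. We claim that the lag after each full-length block is at most $Z_p+C_1$, where $p$ counts the heavy blocks of the epoch so far. This follows from (6) and (7) by induction:

- A full-length block that is not heavy has $z\ge C_1\geq C_{p+1}$, so it preserves the bound.
- A heavy block raises the bound by $C_{p+1}$ and increases $p$ by one.

A short final block adds at most $C_1$ to the bound.

By (6) the lag is therefore always at most $\lambda$. If a packet with EDF slot $t$ is served, it is served within $[t,t+2\lambda)$. This is feasible because $t$ is not tight.

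An epoch that ends after $p$ heavy blocks loses at most
$$Z_p+2C_1\le a\sqrt p+O(\eta L) \tag{8}$$
packets. The final epoch never ends and loses nothing.

### 6.5 Tight periods

Cut $[u,e)$ into $q$ blocks of length $\lambda$, the last of which may be shorter. Block $j$ starts at time $b_j=u+(j-1)\lambda$.

At time $b_j-2\lambda$ the algorithm knows all tight slots up to $b_j+2H+2\lambda$. Hence it knows $\min\{e,\,b_j+H+\lambda\}$. Every slot of block $j$ is at most $H$ slots before a tight slot. By Lemma 10, the packets of the block are also released and identified by time $b_j-2\lambda$.

**General case.** Put $i_j=\min\{m,\,q-j+1\}$. Both $i_j$ and $i_{j+1}$ are known at time $b_j-2\lambda$.

Write $i=i_j$. Start serving block $j$ at time $b_j-Z_i$, in the order given by Lemma 9(b) with $k=k_i$. Since $Z_i=Z_{i-1}+C_i\ge k_i+C_i$, no packet is served later than its EDF slot. The server finishes at least $Z_{i-1}$ slots before the block ends.

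If $i_{j+1}=i-1$, the server is in time for the next block. Otherwise $i_{j+1}=i=m$. In that case omit $C_m$ packets of block $j$, and the server is again in time. In total $(q-m)^+C_m$ packets are lost.

**Frame case.** Cut the blocks further at all multiples of $F$, and serve each piece as a chunk. This is feasible because no deadline lies strictly inside a piece. At most $(T/F+\eta)(e-u)+O(T)$ packets are lost.

### 6.6 Calm periods

Drop the packets of the first $T$ slots, so that any move in progress can finish. In the general case also drop the packets of the last $Z_{i_1}$ slots, because the following tight period uses those slots.

Serve the rest in consecutive chunks of length $\lambda$, the last of which may be shorter. The value $i_1$ is known at time $u-2\lambda$, in time for the last chunk. The chunks are feasible because all their packets have been released and none of their slots is tight.

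The loss is at most $a\sqrt{\min\{q,m\}}+O(\eta L)$ in the general case and $O(\eta L)$ in the frame case.

### 6.7 Adding up the losses

Let $N'$ be the total length of all heavy blocks, calm periods and tight periods. Then
$$N\ge(1-C_1/\lambda)N'=(1-O(\delta^{1/3}))N'.$$
There are $O(N'/L)$ clusters and ended epochs. Hence all the $O(\eta L)$ error terms add up to $O(\eta N')$.

Put
$$\rho=\frac a{2\lambda\sqrt\mu}=\sqrt{\frac\kappa{2\mu\lambda}} .$$
By the AM–GM inequality and by direct calculation,
$$a\sqrt p\le\rho\lambda(p+\mu)\quad\text{for all }p\ge0,\qquad\qquad a\sqrt{4\mu}=\rho\lambda\cdot4\mu. \tag{9}$$

Set the error terms aside. By (8) and (9), an epoch with $4\mu$ heavy blocks loses at most $\rho$ times the length of those blocks. Any other epoch that ends loses at most $\rho$ times the length of its heavy blocks, plus $\rho\mu\lambda$. Such an epoch is followed by a calm period of length $2H$, and we charge $\rho\mu\lambda$ to that period.

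**General case.** Here $\mu\lambda=H$ and $C_m\le\rho\lambda+3T$. By (9), a tight period and its calm period together lose at most
$$a\sqrt{\min\{q,m\}}+(q-m)^+(\rho\lambda+3T)+O(\eta L)\ \le\ (\rho+3\eta)(e-u)+\rho H+O(\eta L).$$
Charge the term $\rho H$ to the calm period.

Each calm period is now charged $\rho H$ once. It is charged a second time only if its length is $2H$. So the total loss is at most $(\rho+O(\eta))N'$. Since
$$\rho=\sqrt{c^*/(2H)}=\sqrt{c^*/L}+O(\delta^{5/6}),$$
the algorithm serves at least $\big(1-\sqrt{c^*/L}-O(\eta)\big)N$ packets. This proves Theorem 2(a).

**Frame case.** Here $\mu\lambda=2H$, and a calm period is charged only by the epoch preceding it. Tight periods have total length at most $N$. So the total loss is at most $(\rho+O(\eta))N'+(T/F)N$. Now
$$\rho=\sqrt{c/(4H)}=\sqrt{c/(2L)}+O(\delta^{5/6}).$$
This proves (5), and with it Theorem 3. ∎

## 7. Remarks

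**The role of the integrality ratio.** By Theorem 2 and Lemma 7, every fixed directed metric satisfies
$$\big(\tfrac12-o(1)\big)\sqrt{\tau/L}\ \le\ \varepsilon_{\rm det}\ \le\ (1+o(1))\sqrt{\tau/L}.$$
This statement does not use [5]. It also shows that any lower bound $\Omega(\sqrt{T/L})$ valid for all directed metrics implies $\tau=\Omega(T)$. That is exactly the consequence of [5] used in Theorem 1.

**Running time.** The algorithm of Section 6 uses optimal strategies for the buffer game, and I make no claim that these can be computed efficiently in general. For the uniform metric and the line, the explicit strategies in Lemma 7 suffice.

**What remains open.** For unrestricted deadlines, the deterministic leading constant is determined here only within a factor $\sqrt2$ for symmetric metrics and $2$ for directed ones. The exact randomized constant is also open.
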